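\documentclass[reqno,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{The Nijenhuis spectrum of a Hermitian symmetric space}
\author{Claude}
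\date{Autonomous unpublished manuscript}

\begin{abstract}
We diagonalize the recursion operator of the Bruhat--Poisson pencil on every compact Hermitian symmetric space and prove that its eigenvalues form a completely integrable system. This settles the two exceptional cases, which had been left open.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $M$ be an irreducible Hermitian symmetric space of compact type, of complex dimension $n$. It carries two natural Poisson structures: the inverse $\Pi$ of the Kirillov--Kostant--Souriau form $\omega$, and the Bruhat--Poisson structure $\Pi_B$ of \cite{LW}. Khoroshkin, Radul and Rubtsov \cite{KRR} proved that they are compatible, and that this property singles out the Hermitian symmetric spaces among compact coadjoint orbits. The eigenvalues of the recursion (or Nijenhuis) operator
\[
N=\Pi_B\circ\Pi^{-1}
\]
are therefore in involution for both structures. The problem is to find these eigenvalues and to decide whether $n$ of them are independent, that is, whether the system is completely integrable. One motivation is the quantization of $\Pi_B$ through its symplectic groupoid \cite{BCQT}.

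Projective spaces were treated in \cite{Foth,BCQT}. Bonechi, Qiu and Tarlini \cite{BQT} solved the problem, case by case, for the four classical series; for Grassmannians they obtained the Gelfand--Cetlin system of \cite{GS}. Their method relies on special representations. Together with Viviani, they showed in \cite{BQTV} that such representations do not exist for the exceptional spaces $E\,III$ and $E\,VII$, where they computed only a part of the spectrum. We know of no later progress on these two spaces. Toric degenerations give them integrable systems \cite{HK}, but these are not explicit and are not known to be related to $\Pi_B$.

Di~Scala, Loi and Roos \cite{DLR} studied another pair of structures, the flat and the hyperbolic form of a bounded symmetric domain $\Omega$. There the recursion operator is the Bergman operator $B(w,w)$. It is diagonalized by polar coordinates, in which both forms have the same angular part. The symplectic duality of \cite{DL} then becomes a change of the radial variables, and a map preserving both forms is, up to a linear automorphism, a rotation through angles which depend on the eigenvalues. We use these polar coordinates in Section \ref{S4} and follow their argument on such maps in Section \ref{S5}. The Bergman operator also appears for $(\Pi,\Pi_B)$. If $\overline{\Omega}$ is mapped onto $M$ by symplectic duality, then
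\[
\det(t-N)=\prod_{i=1}^{\ell}P_i(t)^2,\qquad P_i(t)=t^{d_i}\Delta_i\bigl(B(w,w/t)\bigr),
\]
where $\Delta_1,\ldots,\Delta_\ell$ are the generalized principal minors and $d_1+\cdots+d_\ell=n$ (Theorems \ref{charpoly} and \ref{duality}). The roots of one of the $P_i$ are the squares of the radial coordinates of $w$; the other roots complete them to a system of $n$ radial coordinates $\lambda_a$. They are indexed by the minuscule poset of $M$ and map $M$ onto its order polytope. With explicit angles $\theta_a$ and constants $\kappa_a\in\{1,\frac12\}$, they form a single chart on a dense open subset of $M$, in which
\[
\Pi=\sum_a\kappa_a\,\partial_{\theta_a}\wedge\partial_{\lambda_a},\qquad
\Pi_B=\sum_a\kappa_a\lambda_a\,\partial_{\theta_a}\wedge\partial_{\lambda_a}.
\]
This is our main result (Theorem \ref{main}). Its proof does not use the classification, and it gives complete integrability for $E\,III$ and $E\,VII$.

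Two tools come from elsewhere. Taking as coordinates the zeros of a principal minor, and the values of a neighbouring minor at these zeros, is Sklyanin's separation of variables \cite{Sk}; it was extended to all simple groups, in the complex setting of monopoles and Yangians, in \cite{GKLO}. Principal minors are also known to govern Liouville densities of Bruhat--Poisson structures \cite{Lu}.

Section \ref{S1} fixes notations and collects facts about minors and minuscule posets. In Section \ref{S2} we compute the characteristic polynomial of $N$ and the brackets of its factors. Section \ref{S3} contains the proof of the main result. In Section \ref{S4} we pass to polar coordinates and obtain the spectrum and complete integrability for the noncompact duals. Section \ref{S5} describes the diffeomorphisms which preserve both structures.

\section{Hermitian symmetric orbits\label{S1}}

\subsection{Notations}

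Let $G$ be a simply connected simple complex Lie group with Lie algebra $\g$, and let $K$ be a maximal compact subgroup. We write $*$ for the antilinear anti-involution of $\g$ with $\kk=\{X\mid X^*=-X\}$, and for its lift to $G$. Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$ such that $*$ preserves $\h$ and exchanges $\n_+$ and $\n_-$; let $B_\pm$ be the corresponding Borel subgroups. We denote by $\alpha_i$, $\alpha_i^\vee$, $\varpi_i$ ($1\le i\le\ell$) the simple roots, the simple coroots and the fundamental weights, and by $\Lambda^\vee$ the coroot lattice. The Weyl group $W$ has simple reflections $s_i$ and longest element $w_0$, and $\rho=\sum\varpi_i$. The invariant bilinear form $(\ ,\ )$ is normalized by $(\alpha,\alpha)=2$ for long roots. Put
\[
\kappa_i=\tfrac12(\alpha_i,\alpha_i),\qquad c_{ij}=-\alpha_i(\alpha_j^\vee)\ge0\quad(j\ne i).
\]
Choose root vectors $X_i$ for $\alpha_i$ with $[X_i,X_i^*]=\alpha_i^\vee$; then $(X_i,X_i^*)=1/\kappa_i$.

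Let $\alpha_s$ be a simple root with coefficient $1$ in the highest root; it is long. Define $h\in\h$ by $\alpha_i(h)=\delta_{is}$. The irreducible Hermitian symmetric spaces of compact type are the orbits
\[
M=\Ad(K)h\subset\ii\kk .
\]
The orbit $M$ is a real form of $M_\C=\Ad(G)h$. For $x\in M_\C$, the eigenspaces of $\ad x$ give
\[
\g=\g_{-1}(x)\oplus\g_0(x)\oplus\g_1(x),\qquad \m(x):=\g_{-1}(x)\oplus\g_1(x),
\]
with $\dim\g_{\pm1}(x)=n$. Define integers $d_i\geq0$ by
\begin{equation}
h-w_0h=\sum_i d_i\alpha_i^\vee;\qquad\text{then}\quad\sum_i d_i=2\rho(h)=n. \label{di}
\end{equation}

\subsection{The two Poisson structures}

For $Y\in\kk$ and a smooth function $F$ on $M$, let $(Y\cdot F)(x)$ be the derivative of $F(\Ad(e^{\tau Y})x)$ at $\tau=0$, and extend this $\C$-linearly to $Y\in\g$. We represent $\dd F(x)$ by the element $\nabla F\in\m(x)$ such that $(\nabla F,Y)=(Y\cdot F)(x)$. Let $\varrho$ be the operator on $\g$ equal to $\pm1$ on $\n_\pm$ and to $0$ on $\h$. The brackets of $\Pi$ and $\Pi_B$ are
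\begin{align}
\{F,F'\}&=\ii\,\bigl(\nabla F,[x,\nabla F']\bigr),\label{KKS}\\
\{F,F'\}_B&=\tfrac{\ii}{2}\,\bigl(\nabla F,(\ad x-\varrho)\nabla F'\bigr).\label{Bruhat}
\end{align}
The first one is the Lie--Poisson bracket, normalized so that projective lines have area $2\pi$. The second one is the image of the standard Poisson--Lie structure of $K$, its two terms coming from the left and the right translates of the $r$-matrix \cite{LW,KRR}. Other normalizations only multiply $N$ by a constant. The same formulas define holomorphic brackets on $M_\C$.

Since $(\ad x)^2$ is the projection onto $\m(x)$, the transpose of $N$ is
\begin{equation}
N^{\top}=\tfrac12\,(1-\ad x\circ\varrho):\m(x)\to\m(x).\label{N}
\end{equation}
The two brackets are compatible \cite{KRR}. Hence the Lenard relations hold (see \cite{KSM}):
\begin{equation}
\tfrac1k\,N^\top\dd\tr N^k=\tfrac1{k+1}\,\dd\tr N^{k+1}\qquad(k\ge1).\label{Lenard}
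\end{equation}

\subsection{Principal minors}

Let $U_i$ be the irreducible module with highest weight $\varpi_i$, with a $K$-invariant Hermitian product $\langle\ ,\ \rangle$, linear in the first variable. Let $v_i$ be a highest weight vector of norm $1$; then $v_i'=X_i^*v_i$ also has norm $1$. The \emph{principal minors} of $g\in G$ are
\[
\Delta_i(g)=\langle gv_i,v_i\rangle .
\]
On the open dense cell of elements $g=u_-au_+$, with $u_\pm\in\exp\n_\pm$ and $a\in\exp\h$, one has $\Delta_i(g)=a^{\varpi_i}$. Part (2) of the next lemma is a case of \cite[Theorem 1.17]{FZ}.

\begin{lemma}\label{minors}
\begin{enumerate}
\item For $i\ne j$, the set $\{\Delta_i=\Delta_j=0\}$ has codimension at least $2$ in $G$.
\item For all $g\in G$,
\[
\Delta_i(g)\langle gv_i',v_i'\rangle-\langle gv_i,v_i'\rangle\langle gv_i',v_i\rangle=\prod_{j\ne i}\Delta_j(g)^{c_{ij}}.
\]
\item Let $R=\frac12(1+\varrho)$. For all $g\in G$,
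\[
\det\nolimits_{\g}\bigl(1+(\Ad g-1)R\bigr)=\prod_i\Delta_i(g)^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $w\in W$, the cell $B_-wB_+$ has codimension equal to the length of $w$, and $\Delta_i$ has no zero on it if $w\varpi_i=\varpi_i$. An element of length at most $1$ fixes $\varpi_i$ or $\varpi_j$.

It suffices to prove (2) and (3) for $g=u_-au_+$.

(2) The left side is the diagonal coefficient of $g$ at the unit vector $v_i\wedge v_i'$ of $\bigwedge^2U_i$. This is a highest weight vector, of weight $2\varpi_i-\alpha_i=\sum_{j\ne i}c_{ij}\varpi_j$.

(3) Multiplying on the left by $\Ad u_-^{-1}$, which has determinant $1$, we obtain the operator
\[
\Ad(u_-^{-1})(1-R)+\Ad(au_+)R .
\]
It preserves $\n_-$ and is unipotent there. It preserves $\n_+$, where its determinant is $a^{2\rho}$. On $\g/(\n_-\oplus\n_+)$ it induces the identity.
\end{proof}

\subsection{The minuscule poset}

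Every root takes one of the values $0,\pm1$ on each element of $Wh$. Conversely, an element of $h+\Lambda^\vee$ with this property lies in $Wh$ \cite[Ch.~VI, \S2]{Bou}. It follows that
\begin{equation}
\nu,\nu'\in Wh,\quad\nu-\nu'\in2\Lambda^\vee\quad\Longrightarrow\quad\nu=\nu'.\label{mod2}
\end{equation}
Indeed, the midpoint of $\nu$ and $\nu'$ then lies in $Wh$, and all elements of $Wh$ have the same norm.

A sequence $(i_1,\ldots,i_n)$ is a \emph{descending word} if the elements $\nu_0=h$, $\nu_p=s_{i_p}\nu_{p-1}$ satisfy $\alpha_{i_p}(\nu_{p-1})=1$ for all $p$. Then $\nu_p=\nu_{p-1}-\alpha_{i_p}^\vee$ and $\nu_n=w_0h$, so that the letter $i$ occurs $d_i$ times. Let
\[
\cP=\{(i,m)\mid1\le i\le\ell,\ 1\le m\le d_i\}.
\]
We call $i$ the \emph{colour} of $a=(i,m)$, and put $\kappa_a=\kappa_i$. A descending word orders $\cP$ totally, if $(i,m)$ stands for the $m$-th occurrence of $i$.

If $\alpha_i(\nu)=\alpha_j(\nu)=1$ with $\nu\in Wh$ and $i\neq j$, then $\alpha_i+\alpha_j$ is not a root, so $s_i$ and $s_j$ commute. By induction, the descending words are the words obtained from one of them by exchanging consecutive commuting letters. Hence they are exactly the linear extensions of the following partial order (see \cite{Pr,Ste}).

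\begin{definition}
The \emph{minuscule poset} is $\cP$ with the order generated by the relations $a\prec b$, where $a$ precedes $b$ in a descending word and the colours of $a$ and $b$ are equal or adjacent in the Dynkin diagram. Its \emph{order polytope} is
\[
\cO=\{\lambda\in[0,1]^{\cP}\mid\lambda_a\ge\lambda_b\text{ whenever }a\prec b\}.
\]
\end{definition}

Let $e(\cP)$ be the number of linear extensions. The hyperplanes $\lambda_a=\lambda_b$ cut $\cO$ into $e(\cP)$ simplices of volume $1/n!$ \cite{St}.

\begin{lemma}\label{volume}
The symplectic volume of $M$ is
\[
\int_M\frac{\omega^n}{n!}=\frac{(2\pi)^n\,e(\cP)}{n!\,\prod_a\kappa_a}.
\]
\end{lemma}

\begin{proof}
The class of $\omega/2\pi$ is the hyperplane class of the minimal projective embedding. The Schubert varieties $S_\nu$ of $M$ are indexed by $\nu\in Wh$, with $\dim S_\nu=\rho(h-\nu)$. By Chevalley's formula \cite{Ch}, the hyperplane section of $S_\nu$ is the sum of the classes $|(\nu,\gamma^\vee)|\,[S_{s_\gamma\nu}]$, over the positive roots $\gamma$ for which the dimension drops by $1$. The change of dimension is $\gamma(\nu)\rho(\gamma^\vee)$. So the condition is that $\gamma=\alpha_i$ is simple and $\gamma(\nu)=-1$, and the multiplicity is then $1/\kappa_i$. Iterating $n$ times, we find that each descending word contributes $\prod_a\kappa_a^{-1}$ to the degree of $M$.
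\end{proof}

\section{The recursion operator and principal minors\label{S2}}

\subsection{The characteristic polynomial}

An element $x\in M_\C$ acts semisimply on $U_i$, with eigenvalues among the numbers $\varpi_i(h)-m$, $0\le m\le d_i$. Let $\pr_{i,m}(x)$ be the corresponding spectral projections; they are polynomials in $x$. Define
\begin{align*}
A_i(t)&=\sum_{m=0}^{d_i}t^{d_i-m}(t-1)^m\pr_{i,m}(x),\\
P_i(t)&=\langle A_i(t)v_i,v_i\rangle,\qquad Q_i(t)=\langle A_i(t)v_i,v_i'\rangle .
\end{align*}
These are polynomials in $t$ whose coefficients are functions of $x$, and $P_i$ is monic of degree $d_i$. If $x\in M$ and $t$ is real, then $A_i(t)$ is Hermitian.

For $t\ne0,1$, choose $\zeta\in\C$ and define $z$ and $g$ by
\begin{equation}
e^\zeta=z=\frac{t-1}{t},\qquad g=\exp(-\zeta x).\label{g}
\end{equation}
Then $\Ad g=z^{\mp1}$ on $\g_{\pm1}(x)$, and on $U_i$ we have
\begin{equation}
A_i(t)=t^{d_i}e^{\zeta\varpi_i(h)}\,g.\label{Ag}
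\end{equation}

\begin{theorem}\label{charpoly}
At every point of $M_\C$,
\[
\det(t-N)=\prod_{i=1}^{\ell}P_i(t)^2 .
\]
\end{theorem}

\begin{proof}
Let $t\neq0,1$. By \eqref{Ag} and \eqref{di},
\[
\prod_i\Delta_i(g)^2=t^{-2n}z^{-n}\prod_iP_i(t)^2=\bigl(t(t-1)\bigr)^{-n}\prod_iP_i(t)^2 .
\]
The operator $\Ad g-1$ vanishes on $\g_0(x)$. Its restriction $D$ to $\m(x)$ equals $1/(t-1)$ on $\g_1(x)$ and $-1/t$ on $\g_{-1}(x)$, so that
\[
D^{-1}=(t-\tfrac12)\ad x-\tfrac12,\qquad\det D=(-1)^n\bigl(t(t-1)\bigr)^{-n}.
\]
The operator $1+(\Ad g-1)R$ preserves $\m(x)$ and induces the identity on the quotient. By \eqref{N}, its restriction to $\m(x)$ is
\[
D\Bigl(D^{-1}+\tfrac12+\tfrac12(\ad x)^2\varrho\Bigr)=D\circ\ad x\circ(t-N^\top).
\]
As $\ad x$ has determinant $(-1)^n$ on $\m(x)$, this restriction has determinant $(t(t-1))^{-n}\det(t-N)$. We conclude by Lemma \ref{minors}(3).
\end{proof}

\subsection{Poisson brackets}

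\begin{proposition}\label{brackets}
For all $i,j$ and $t\ne t'$,
\begin{align}
\{P_i(t),P_j(t')\}&=0,\label{PP}\\
\{P_i(t),Q_j(t')\}&=-\ii\,\kappa_i\delta_{ij}\,\frac{Q_i(t)P_i(t')-P_i(t)Q_i(t')}{t-t'}.\label{PQ}
\end{align}
\end{proposition}

\begin{proof}
We may assume $t,t'\neq0,1$. Let $(z,g)$ and $(z',g')$ be associated to $t$ and $t'$ by \eqref{g}. Take dual bases $(Y_\beta)$ of $\g_1(x)$ and $(Y^\beta)$ of $\g_{-1}(x)$. Then \eqref{KKS} reads
\[
\{F,F'\}=\ii\sum_\beta\bigl((Y_\beta\cdot F)(Y^\beta\cdot F')-(Y^\beta\cdot F)(Y_\beta\cdot F')\bigr).
\]
Regard $g$ as a matrix-valued function of $x$. For $Y\in\g_{\pm1}(x)$ we have $Y\cdot g=[Y,g]=(z^{\pm1}-1)\,gY$. Put $C_+=\sum Y_\beta\otimes Y^\beta$ and $C_-=\sum Y^\beta\otimes Y_\beta$. The brackets of the coefficients of $g$ on $U_i$ with those of $g'$ on $U_j$ then form the matrix
\[
-\ii\,(g\otimes g')\left(\frac{C_+}{t(t'-1)}-\frac{C_-}{(t-1)t'}\right).
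\]
Let $C\in\g\otimes\g$ be the Casimir tensor. Its component in $\g_0(x)\otimes\g_0(x)$ commutes with $g\otimes g'$, so
\begin{align*}
[C,g\otimes g']&=(g\otimes g')\Bigl(\bigl(\tfrac{z}{z'}-1\bigr)C_++\bigl(\tfrac{z'}{z}-1\bigr)C_-\Bigr)\\
&=(t-t')\,(g\otimes g')\left(\frac{C_+}{t(t'-1)}-\frac{C_-}{(t-1)t'}\right).
\end{align*}
The scalar factor in \eqref{Ag} does not depend on $x$. Therefore the brackets of the coefficients of $A_i(t)$ with those of $A_j(t')$ form the matrix
\[
\frac{-\ii}{t-t'}\,\bigl[C,A_i(t)\otimes A_j(t')\bigr].
\]
Now $C$ is self-adjoint on $U_i\otimes U_j$, and
\begin{align*}
C(v_i\otimes v_j)&=(\varpi_i,\varpi_j)\,v_i\otimes v_j,\\
C(v_i\otimes v_j')&=\bigl((\varpi_i,\varpi_j)-\kappa_i\delta_{ij}\bigr)\,v_i\otimes v_j'+\kappa_i\delta_{ij}\,v_i'\otimes v_j .
\end{align*}
Apply the matrix to $v_i\otimes v_j$. Taking the product with $v_i\otimes v_j$ gives \eqref{PP}, and taking it with $v_i\otimes v_j'$ gives \eqref{PQ}.
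\end{proof}

\section{Action-angle coordinates\label{S3}}

\subsection{Interlacing}

In this section $x\in M$. The $P_i$ have real coefficients. They have no real root outside $[0,1]$, because the numbers $\langle\pr_{i,m}(x)v_i,v_i\rangle$ are nonnegative and have sum $1$.

\begin{lemma}\label{modulus}
If $t\in(0,1)$ is a root of $P_i$, then
\[
|Q_i(t)|^2=-\,t^{-\alpha_i(w_0h)}\,(t-1)^{\alpha_i(h)}\prod_{j\ne i}P_j(t)^{c_{ij}}.
\]
\end{lemma}

\begin{proof}
Substitute \eqref{Ag} in Lemma \ref{minors}(2). As $A_i(t)$ is Hermitian and $2\varpi_i-\sum_{j\neq i}c_{ij}\varpi_j=\alpha_i$, we get
\[
-|Q_i(t)|^2=t^{\alpha_i(h-w_0h)}z^{\alpha_i(h)}\prod_{j\ne i}P_j(t)^{c_{ij}}.\qedhere
\]
\end{proof}

Call $x\in M$ \emph{generic} if no $P_i$ vanishes at $0$ or $1$, and no two of the $P_i$ have a common root in $(0,1)$.

\begin{lemma}\label{generic}
The non-generic points form a semialgebraic set of dimension less than $2n$.
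\end{lemma}

\begin{proof}
The real-analytic functions $P_i(1)$ and $P_i(0)$ do not vanish at $x=h$ and at $x=w_0h$ respectively, so their zero sets have dimension less than $2n$. Fix $i\neq j$. It is enough to show that, for each $t\in(0,1)$, the set
\[
\Sigma_t=\{x\in M\mid P_i(t)=P_j(t)=0\}
\]
has codimension at least $2$. Indeed, the semialgebraic set $\{(x,t)\mid x\in\Sigma_t\}$ then has dimension at most $2n-1$, and so does its projection to $M$.

Here $z<0$; take $\operatorname{Im}\zeta=\pi$ and put $g_0=\exp(-\zeta h)$. Then $g_0^*=cg_0$, where $c=\exp(2\pi\ii h)$ is central and unitary. The set $\mathcal H=\{g\in G\mid g^*=cg\}$ is the fixed locus of an antiholomorphic involution of the variety $G$. It is thus totally real, of real dimension $\dim_\C G$. By Lemma \ref{minors}(1), the set $\mathcal Z=\mathcal H\cap\{\Delta_i=\Delta_j=0\}$ has real codimension at least $2$ in $\mathcal H$.

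Consider $\Psi:G\to\mathcal H$, $\Psi(\gamma)=\gamma^*g_0\gamma$. At $g=\Psi(\gamma)$, the image of its differential consists of the vectors $X^*g+gX$, $X\in\g$. Comparing $X$ and $\ii X$, we see that these vectors span $T_gG$ over $\C$. So $\Psi$ is a submersion, and $\Psi^{-1}(\mathcal Z)$ has real codimension at least $2$ in $G$. Write $\gamma=k^{-1}b$ according to the Iwasawa decomposition, with $k\in K$ and $b\in B_+$. Then
\[
\Delta_i(\Psi(\gamma))=|b^{\varpi_i}|^2\,\Delta_i\bigl(\exp(-\zeta\Ad(k)h)\bigr),
\]
and likewise for $j$. Thus $\Psi^{-1}(\mathcal Z)$ is the inverse image of $\Sigma_t$ under the submersion $\gamma\mapsto\Ad(k)h$.
\end{proof}

\begin{proposition}\label{interlace}
If $x$ is generic, the polynomial $\prod_iP_i$ has $n$ distinct roots $t_1>\cdots>t_n$ in $(0,1)$. If $t_p$ is a root of $P_{i_p}$, then $(i_1,\ldots,i_n)$ is a descending word.
\end{proposition}

\begin{proof}
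Let $t_1>\cdots>t_k$ be the real points at which some $P_i$ changes sign. They lie in $(0,1)$, and $k\le n$. Each $t_p$ is a root of exactly one polynomial $P_{i_p}$. Put $\mu_0=\nu_0=h$ and
\[
\mu_p=\mu_{p-1}-\alpha_{i_p}^\vee,\qquad\nu_p=s_{i_p}\nu_{p-1}\in Wh .
\]

Fix $p$ and let $i=i_p$. Write $\mu_{p-1}=h-\sum_j m_j\alpha_j^\vee$, so that $m_j$ is the number of sign changes of $P_j$ to the right of $t_p$. For $j\ne i$, the number $P_j(t_p)$ is nonzero and has the sign $(-1)^{m_j}$. By Lemma \ref{modulus}, the integer $\alpha_i(h)+\sum_{j\ne i}c_{ij}m_j$ is odd. This means that $\alpha_i(\mu_{p-1})$ is odd.

We deduce by induction that $\nu_p\equiv\mu_p$ modulo $2\Lambda^\vee$. Indeed, if this holds for $p-1$, then $\alpha_i(\nu_{p-1})$ is odd, hence equal to $\pm1$, and
\begin{equation}
\nu_p=\nu_{p-1}\mp\alpha_i^\vee\equiv\mu_p.\label{step}
\end{equation}

The total number of sign changes of $P_j$ has the parity of $d_j$. So $\mu_k\equiv w_0h$ by \eqref{di}, and then $\nu_k=w_0h$ by \eqref{mod2}. Thus $\rho(\nu_p)$ goes from $n/2$ to $-n/2$ in $k\le n$ steps, each of which equals $\pm1$ by \eqref{step}. This forces $k=n$, and $\alpha_{i_p}(\nu_{p-1})=1$ for all $p$.
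\end{proof}

Generic points are dense, so the roots of the $P_i$ are real at every point of $M$. We denote those of $P_i$ by
\[
\lambda_{(i,1)}\ge\cdots\ge\lambda_{(i,d_i)}.
\]
By Theorem \ref{charpoly}, the $\lambda_a$ ($a\in\cP$), each counted twice, are the eigenvalues of $N$. By Proposition \ref{interlace} and continuity, they define a continuous map $\lambda:M\to\cO$.

\subsection{The chart}

Let $\cO^\circ$ be the interior of $\cO$, and let $M^\circ=\lambda^{-1}(\cO^\circ)$. This open set contains the generic points, so it is dense and has full measure. On $M^\circ$, the $\lambda_a$ lie in $(0,1)$, and $\lambda_a\ne\lambda_b$ if $a\neq b$ have equal or adjacent colours. Hence the $\lambda_a$ are real-analytic there, and by Lemma \ref{modulus} the functions
\[
q_a=Q_i(\lambda_a)\qquad(a\text{ of colour }i)
\]
do not vanish. We put $\theta_a=\arg q_a\in\R/2\pi\Z$.

\begin{theorem}\label{main}
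Let $M$ be an irreducible Hermitian symmetric space of compact type. The eigenvalues $\lambda_a$ of $N$ map $M$ onto the order polytope $\cO$, and
\[
(\lambda,\theta):M^\circ\to\cO^\circ\times(\R/2\pi\Z)^{\cP}
\]
is a real-analytic diffeomorphism. In these coordinates,
\begin{equation}
\Pi=\sum_{a\in\cP}\kappa_a\,\partial_{\theta_a}\wedge\partial_{\lambda_a},\qquad
\Pi_B=\sum_{a\in\cP}\kappa_a\lambda_a\,\partial_{\theta_a}\wedge\partial_{\lambda_a}.\label{normal}
\end{equation}
In particular, the $n$ eigenvalues form a completely integrable system for both Poisson structures, and the $\lambda_a/\kappa_a$ are action variables for $\omega$.
\end{theorem}

\begin{proof}
We first compute brackets on $M^\circ$. For $a$ of colour $i$, the differential $\dd\lambda_a$ is the value at $t=\lambda_a$ of $-\dd_xP_i(t)/P_i'(t)$, where $P_i'=\partial P_i/\partial t$. So \eqref{PP} gives $\{\lambda_a,\lambda_b\}=0$, and \eqref{PQ} gives
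\[
\{\lambda_a,Q_j(t')\}=-\ii\,\kappa_i\delta_{ij}\,q_a\,\frac{P_i(t')}{(t'-\lambda_a)P_i'(\lambda_a)}.
\]
The last fraction is a polynomial in $t'$. It equals $1$ at $\lambda_a$ and vanishes at the other roots of $P_i$. Since the $\lambda_b$ commute with $\lambda_a$, we may substitute $t'=\lambda_b$, and we obtain $\{\lambda_a,q_b\}=-\ii\kappa_a\delta_{ab}\,q_b$. Thus
\begin{equation}
\{\lambda_a,\lambda_b\}=0,\qquad\{\theta_b,\lambda_a\}=\kappa_a\delta_{ab}.\label{canonical}
\end{equation}

By \eqref{canonical}, the matrix of brackets of the $2n$ functions $\lambda_a,\theta_a$ has Pfaffian $\pm\prod\kappa_a$. So $(\lambda,\theta)$ is a local diffeomorphism on $M^\circ$, and the Liouville measure is $\prod_a\kappa_a^{-1}|\dd\lambda_a\,\dd\theta_a|$. The map $(\lambda,\theta)$ is proper because $M$ is compact. Its target is connected, so it is a covering with a finite number $k\ge1$ of sheets. Consequently
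\[
\int_M\frac{\omega^n}{n!}=k\,\frac{(2\pi)^n\,e(\cP)}{n!\,\prod_a\kappa_a},
\]
and $k=1$ by Lemma \ref{volume}. The compact set $\lambda(M)$ contains $\cO^\circ$, hence equals $\cO$.

We turn to $\Pi_B$. As $\tr N^k=2\sum_a\lambda_a^k$, the relations \eqref{Lenard} read
\[
\sum_a\lambda_a^{k-1}\,(N^\top-\lambda_a)\,\dd\lambda_a=0\qquad(k\geq1).
\]
At generic points the $\lambda_a$ are distinct and their Vandermonde matrix is invertible. So $N^\top\dd\lambda_a=\lambda_a\,\dd\lambda_a$ at these points, and by continuity on $M^\circ$. Therefore
\begin{equation}
\{\lambda_a,\lambda_b\}_B=0,\qquad\{\theta_b,\lambda_a\}_B=\kappa_a\lambda_a\delta_{ab}.\label{canonicalB}
\end{equation}

It remains to show that the angles commute. Let $a\ne b$. By the Jacobi identity and \eqref{canonical}, \eqref{canonicalB}, each of the functions $\{\theta_a,\theta_b\}$ and $\{\theta_a,\theta_b\}_B$ commutes with every $\lambda_c$ for the corresponding bracket. So both depend only on $\lambda$.

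Let $\sigma$ be the antilinear automorphism of $\g$ which fixes all $X_i$ and $X_i^*$. It preserves $\kk$, fixes $h$ and commutes with $\varrho$. Hence it preserves $M$, and it changes the sign of both brackets because of the factor $\ii$ in \eqref{KKS} and \eqref{Bruhat}. On $U_i$ it is implemented by an antiunitary involution fixing $v_i$ and $v_i'$. Thus $P_i(t)\circ\sigma=P_i(t)$ and $Q_i(t)\circ\sigma=\overline{Q_i(t)}$ for real $t$, which means that $\sigma(\lambda,\theta)=(\lambda,-\theta)$. It follows that
\[
\{\theta_a,\theta_b\}=\{\theta_a\circ\sigma,\theta_b\circ\sigma\}=-\{\theta_a,\theta_b\}\circ\sigma=-\{\theta_a,\theta_b\},
\]
and the same holds for $\{\ ,\ \}_B$. This proves \eqref{normal}.
\end{proof}

In the examples, simple roots are numbered as in \cite{Bou}.

\begin{example}
(Type $A\,III$) Identify $M$ with the set of orthogonal projections $p$ of rank $s$ in $\C^{\ell+1}$. Up to powers of $t$ and $t-1$, the polynomial $P_i$ is the characteristic polynomial of the upper left $i\times i$ block of $1-p$. The $\lambda_a$ are the nonconstant Gelfand--Cetlin variables, in agreement with \cite{BQT}.
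\end{example}

\begin{example}
(Type $E\,III$) Here $G=E_6$, $s=1$ and $n=16$. The degrees of the $P_i$ are $(2,2,3,4,3,2)$, and all $\kappa_a$ equal $1$. The inequalities between the $16$ eigenvalues are read from the descending word
\[
1\,3\,4\,2\,5\,4\,3\,1\,6\,5\,4\,2\,3\,4\,5\,6 .
\]
\end{example}

\begin{example}
(Type $E\,VII$) Here $G=E_7$, $s=7$ and $n=27$. The degrees are $(2,3,4,6,5,4,3)$, all $\kappa_a$ equal $1$, and a descending word is
\[
7\,6\,5\,4\,2\,3\,4\,5\,6\,7\,1\,3\,4\,2\,5\,4\,3\,1\,6\,5\,4\,2\,3\,4\,5\,6\,7 .
\]
\end{example}

\section{Polar coordinates and duality\label{S4}}

Let $L\subset K$ be the stabilizer of $h$. The space $V=\g_1(h)$, with the product $\{u,v,w\}=[[u,v^*],w]$, is the Jordan triple of the bounded symmetric domain $\Omega$ dual to $M$. Let $G_-\subset G$ be the real form with Lie algebra $\operatorname{Lie}L\oplus\{u+u^*\mid u\in V\}$. The orbit $M_-=\Ad(G_-)h$ is a second real form of $M_\C$, isomorphic to $\Omega$. The formulas \eqref{KKS} and \eqref{Bruhat} define on it the noncompact Poisson pencil of \cite{KRR}.

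Choose a frame $(e_1,\ldots,e_r)$ of $V$ made of root vectors for strongly orthogonal long roots. With $H_j=[e_j,e_j^*]$, the $(e_j,H_j,e_j^*)$ are commuting $\mathfrak{sl}_2$-triples. Every $w\in V$ has \emph{polar coordinates}
\[
w=\Ad(l)\sum_{j=1}^rw_je_j\qquad(l\in L,\ w_j\ge0),
\]
and $w\in\overline\Omega$ if and only if all $w_j\le1$. Put
\begin{align*}
x_+(w)&=\Ad(l)\Bigl(h+\sum_j\bigl(-w_j^2H_j+w_j\sqrt{1-w_j^2}\,(e_j+e_j^*)\bigr)\Bigr)\qquad(w\in\overline\Omega),\\
x_-(w)&=\Ad(l)\Bigl(h+\sum_j\bigl(w_j^2H_j+w_j\sqrt{1+w_j^2}\,(e_j-e_j^*)\bigr)\Bigr)\qquad(w\in V).
\end{align*}
By the polysphere and polydisc theorems \cite{Wolf}, the points $x_+(w)$ fill $M$ and the points $x_-(w)$ fill $M_-$. Their Harish-Chandra coordinates have the spectral values $w_j/\sqrt{1-w_j^2}$ (when $w\in\Omega$) and $w_j/\sqrt{1+w_j^2}$. So $x_+$ and $x_-$ are the two duality maps of \cite{DL,DLR}, written in the adjoint orbits.

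For real $t\ne0$ distinct from the $w_j^2$, let
\[
b_t(w)=l\,\prod_{j=1}^r\bigl(1-w_j^2/t\bigr)^{H_j}\,l^{-1}\in G .
\]
This element acts on the Peirce space $V_{jk}$ of the frame $(\Ad(l)e_j)$ as the scalar $(1-w_j^2/t)(1-w_k^2/t)$, where the factor of index $0$ is read as $1$. Its action on $V$ is therefore the Bergman operator $B(w,w/t)$ (see \cite[Section 1]{DLR}). This is the meaning of the minors of $B(w,w/t)$ in the Introduction.

\begin{theorem}\label{duality}
For all but finitely many real $t$,
\begin{equation}
P_i(t)=t^{d_i}\Delta_i\bigl(b_{\pm t}(w)\bigr)\qquad\text{at the point }x_\pm(w).\label{Bergman}
\end{equation}
On the noncompact space $M_-$ the eigenvalues of $N$ are real. Their negatives, arranged in decreasing order in each colour, map $M_-$ onto the cone $\R_{\ge0}\,\cO$. They form a completely integrable system for both Poisson structures of $M_-$.
\end{theorem}

\begin{proof}
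In both cases $x=\Ad(l)(h'+\sum_jy_j)$, where $h'=h-\frac12\sum H_j$ commutes with the $r$ copies of $\mathfrak{sl}_2$. The element $y_j$ of the $j$-th copy is a $2\times2$ matrix with eigenvalues $\pm\frac12$ and upper left entry $\frac12-\mu_j$, where $\mu_j=\pm w_j^2$. The upper left entry of $\exp(-\zeta y_j)$ is
\[
\cosh\tfrac\zeta2-(1-2\mu_j)\sinh\tfrac\zeta2=e^{-\zeta/2}\,(1-\mu_j/t).
\]
The Gauss decomposition in each copy of $SL_2$ then gives
\[
g=u_-\exp(-\zeta h)\,b_{\pm t}(w)\,u_+,\qquad u_\pm\in\exp\g_{\pm1}(h),
\]
since $l$ commutes with $h$ and preserves $\g_{\pm1}(h)$. As $u_+$ and $u_-^*$ fix $v_i$, we obtain $\Delta_i(g)=e^{-\zeta\varpi_i(h)}\Delta_i(b_{\pm t}(w))$. Now \eqref{Bergman} follows from \eqref{Ag}.

We have $b_{c^2t}(cw)=b_t(w)$ for $c>0$. Choose $c$ with $cw\in\overline\Omega$. By \eqref{Bergman}, the roots of $P_i$ at $x_-(w)$ are those of $P_i$ at $x_+(cw)$ multiplied by $-c^{-2}$. With Theorems \ref{charpoly} and \ref{main}, this proves the assertions on the spectrum.

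The $n$ non-leading coefficients of the $P_i$ are regular functions on the irreducible variety $M_\C$, in which $M$ and $M_-$ are both Zariski dense. On $M$ these functions commute for both brackets. Moreover, neither the exterior product of their differentials nor the discriminant of $\prod P_i$ vanishes identically on $M$. The same is therefore true on $M_-$. Hence the $n$ eigenvalues are distinct, independent and in involution on a dense open subset of $M_-$.
\end{proof}

For $i=s$, the line $\C v_s$ is stable under $L$, and $\varpi_s(H_j)=1$. So \eqref{Bergman} gives $d_s=r$ and $P_s(t)=\prod_j(t-w_j^2)$ at $x_+(w)$. The eigenvalues of colour $s$ are thus the squares of the radial coordinates of \cite{DLR}.

\section{The bisymplectomorphism group\label{S5}}

Let $\mathcal B(M)$ be the group of diffeomorphisms of $M$ which preserve $\Pi$ and $\Pi_B$, and let $\mathcal B_0(M)$ be the subgroup which preserves each $\lambda_a$. As in \cite[Section 4]{DLR}, the basic fact is that the tangent map of $f\in\mathcal B(M)$ intertwines the recursion operators:
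\begin{equation}
N(f(x))\circ\dd f(x)=\dd f(x)\circ N(x).\label{intertwine}
\end{equation}

Let $u_1,\ldots,u_\ell$ be smooth real functions on $\R$, and put
\[
H=\sum_{(i,m)\in\cP}u_i(\lambda_{(i,m)}).
\]
A smooth symmetric function is a smooth function of the elementary symmetric polynomials \cite{Gl}, so $H$ is smooth on all of $M$. Its Hamiltonian flow for $\Pi$ fixes $\lambda$ and rotates $\theta_{(i,m)}$ with speed $\kappa_iu_i'(\lambda_{(i,m)})$. By \eqref{normal}, this flow preserves both structures on $M^\circ$, hence on $M$. So $\mathcal B_0(M)$ is infinite-dimensional.

\begin{theorem}\label{group}
The subgroup $\mathcal B_0(M)$ is Abelian, normal and of finite index in $\mathcal B(M)$. Each of its elements is given on $M^\circ$ by
\[
(\lambda_a,\theta_a)_{a\in\cP}\longmapsto\bigl(\lambda_a,\theta_a+\varphi_a(\lambda_a)\bigr)_{a\in\cP},
\]
with smooth functions $\varphi_a:(0,1)\to\R/2\pi\Z$.
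\end{theorem}

\begin{proof}
Let $M'\subset M^\circ$ be the dense open set where $N$ has $n$ distinct eigenvalues, all in $(0,1)$. By Theorem \ref{main}, it has $e(\cP)$ connected components, one for each possible ordering of the $\lambda_a$. By \eqref{intertwine}, an element $f\in\mathcal B(M)$ preserves the spectrum of $N$, and so permutes these components. It preserves every component if and only if it preserves every $\lambda_a$. Thus $\mathcal B_0(M)$ is the kernel of an action on a finite set.

Let $f\in\mathcal B_0(M)$. On $M'$, the eigenspace of $N$ for $\lambda_a$ is spanned by $\partial_{\lambda_a}$ and $\partial_{\theta_a}$, and $\dd f$ preserves it by \eqref{intertwine}. Hence the derivatives of $\theta_a\circ f$ with respect to $\lambda_b$ and $\theta_b$, $b\ne a$, vanish on $M'$, and by continuity on $M^\circ$. Since $\cO^\circ$ is convex, $\theta_a\circ f$ depends only on $(\lambda_a,\theta_a)$. Finally, $\{\theta_a\circ f,\lambda_a\}=\kappa_a$ shows that $\theta_a\circ f-\theta_a$ depends only on $\lambda_a$. Any two maps of this form commute on $M^\circ$, and therefore on $M$.
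\end{proof}

\end{document}
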